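\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\setenumerate[1]{itemsep=0pt,parsep=0pt,label={\textnormal{(\roman*)}}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Yang--Mills--dilaton solitons]{Static solitons of the Yang--Mills--dilaton equations: uniqueness and Morse index}
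\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the static, spherically symmetric, purely magnetic solitons of the $SU(2)$ Yang--Mills--dilaton theory on Minkowski space. These are the smooth nonconstant finite-energy solutions of
\[
  (\e^{2\phi}w')'=\e^{2\phi}\,\frac{w(w^2-1)}{r^2},\qquad
  (r^2\phi')'=\e^{2\phi}\Bigl(2w'^2+\frac{(1-w^2)^2}{r^2}\Bigr).
\]
They were found numerically by Lavrelashvili--Maison and by Bizo\'n, and their existence was proved by Hastings--McLeod--Troy and by Maison. We prove that for every $n\ge1$ there is, up to scaling and the sign of $w$, exactly one soliton for which $w$ has $n$ zeros. We also prove that this soliton is nondegenerate and has Morse index exactly $n$ within the ansatz.

\medskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 34B40, 70S15; Secondary 34C10, 35A02, 58E15.

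\noindent\textit{Key words and phrases.} Yang--Mills--dilaton equations, solitons, uniqueness of nodal solutions, nondegeneracy, Morse index, invariant cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
This article determines all spherically symmetric magnetic solitons of a Yang--Mills field coupled to a dilaton, and counts the unstable directions of each of them. We start with the background of the problem.

The pure Yang--Mills equations in three space dimensions have no nontrivial static solutions of finite energy \cite{Deser}. Bartnik and McKinnon \cite{BM} discovered numerically that such solutions appear once gravity is included, and that they form a sequence labelled by the number of zeros of the gauge amplitude. Existence was proved by shooting in \cite{SWYM,SW,BFM}. Lavrelashvili and Maison \cite{LM} and Bizo\'n \cite{Bizon93} then observed that the attraction of gravity can be replaced by that of a massless scalar field, the dilaton. This gives a model on flat space with the same sequence of solitons; see \cite{VG} for a survey.

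In the spherically symmetric, purely magnetic ansatz, the $SU(2)$ gauge field is described by one function $w(r)$ and the dilaton by a function $\phi(r)$. In suitable units the static energy is
\begin{equation*}
  \mcE(w,\phi):=\int_0^\infty\Bigl[\frac{r^2}{2}\phi'^2+\e^{2\phi}\Bigl(w'^2+\frac{(1-w^2)^2}{2r^2}\Bigr)\Bigr]\dd r,
\end{equation*}
and its Euler--Lagrange equations are
\begin{equation}\label{equ:YMD}
  (\e^{2\phi}w')'=\e^{2\phi}\,\frac{w(w^2-1)}{r^2},\qquad
  (r^2\phi')'=\e^{2\phi}\Bigl(2w'^2+\frac{(1-w^2)^2}{r^2}\Bigr).
\end{equation}
A \emph{soliton} is a nonconstant solution of \eqref{equ:YMD} on $(0,\infty)$ with finite energy such that $w$ and $\phi$ extend to smooth even functions. Its \emph{nodes} are the zeros of $w$. The system is invariant under $w\mapsto-w$ and under the scaling
\begin{equation}\label{equ:scaling}
  (w(r),\phi(r))\longmapsto(w(\lambda r),\phi(\lambda r)-\log\lambda),\qquad\lambda>0.
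\end{equation}
Finite energy forces $w(0)=\pm1$, so we may normalize $w(0)=1$ and $\phi(0)=0$. Then
\begin{equation}\label{equ:origin}
  w=1-br^2+O(r^4),\qquad\phi=2b^2r^2+O(r^4)
\end{equation}
for some $b\in\mathbb R$, and the \emph{shooting parameter} $b$ determines the solution.

Hastings, McLeod and Troy \cite{HMT} proved the existence of an infinite sequence of solitons. Maison \cite{Maison}, following the method of \cite{BFM}, divided all solutions with a regular origin into singular solutions, solitons and oscillating solutions, and showed that each class occurs. These arguments are topological, and they do not say how many solitons have a given number of nodes. Bizo\'n \cite{Bizon94} pointed out the same limitation of the shooting proofs in the gravitating case. The numerical work \cite{LM,Bizon93,SDHGB} indicates that there is one soliton with $n$ nodes and that it has $n$ unstable modes within the ansatz. To our knowledge, neither statement has been proved for \eqref{equ:YMD} for any $n$. In the gravitating case, Volkov, Brodbeck, Lavrelashvili and Straumann \cite{VBLS} counted the unstable modes of odd parity by means of a residual gauge symmetry. They noted that their method does not reach the modes of even parity, which are the ones considered here.

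For a single radial equation, uniqueness is usually obtained by following the derivative of the solution with respect to the shooting parameter, and comparing it with the solution and with the generator of dilations. This is the method of Coffman \cite{Coffman} and Kwong \cite{Kwong}, which Tang \cite{Tang} extended to bound states with any number of nodes. It relies on Sturm comparison, which is not directly available for a coupled system such as \eqref{equ:YMD}.

Our first result is the classification of the solitons.

\begin{theorem}\label{thm:unique}
  For every integer $n\ge1$ there is exactly one normalized soliton with $n$ nodes, and there are no other normalized solitons. The shooting parameters of these solitons form a bounded increasing sequence
  \begin{equation*}
    0=:b_0<b_1<b_2<\cdots.
  \end{equation*}
  If $b_{n-1}<b<b_n$, then the solution \eqref{equ:origin} leaves the strip $|w|<1$ after exactly $n$ zeros.
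\end{theorem}

The second variation of $\mcE$ at a soliton is
\begin{align*}
  \mcQ(\xi,\chi):=\int_0^\infty\Bigl[r^2\chi'^2+2\e^{2\phi}\Bigl(&\xi'^2+\frac{3w^2-1}{r^2}\xi^2+4w'\xi'\chi-\frac{4w(1-w^2)}{r^2}\xi\chi\\
  &+\Bigl(2w'^2+\frac{(1-w^2)^2}{r^2}\Bigr)\chi^2\Bigr)\Bigr]\dd r.
\end{align*}
We call a pair $(\xi,\chi)$ \emph{regular} if $\xi$ and $\chi$ are smooth even functions and $\xi(0)=0$. The \emph{Morse index} is the largest dimension of a space of compactly supported regular pairs on which $\mcQ$ is negative definite. A \emph{Jacobi field} is a solution $(\xi,\chi)$ of the linearization of \eqref{equ:YMD}. The symmetry \eqref{equ:scaling} generates the Jacobi field $(rw',r\phi'-1)$, which we call the \emph{scaling field}.

\begin{theorem}\label{thm:index}
  The soliton with $n$ nodes has Morse index $n$. It is nondegenerate: every regular Jacobi field with bounded $\xi$ is a multiple of the scaling field.
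\end{theorem}

\begin{remark}
  The existence part of Theorem~\ref{thm:unique} is due to \cite{HMT,Maison}. We do not use it, because it comes out of our counting argument. Both theorems concern the flat-space system \eqref{equ:YMD}; we make no claim about perturbations outside the ansatz or about the coupling to gravity.
\end{remark}

The linearized system has order four. The scaling field and its Wronskian identity reduce it to order two, once we decide how to measure the shift of the radial variable between neighbouring solutions. The obvious choice uses $\e^{\phi}/r$ as a clock, but this function need not be monotone. We instead measure the shift by a combination of the dilaton perturbation and its momentum, with a weight that depends on the phase of the oscillation of $w$. For a suitable weight, two Wronskians of the reduced field satisfy a linear system whose off-diagonal coefficients are nonnegative. They therefore keep their sign through all the nodes. The main work is to prove that one of these coefficients is nonnegative. This is an inequality in four real variables, and we verify it by hand.

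Section~\ref{sec:prelim} rewrites \eqref{equ:YMD} as an autonomous system and proves a priori bounds. Section~\ref{sec:cone} reduces the linearized equations and constructs the invariant cone, and Section~\ref{sec:pointwise} proves the inequality on which the cone rests. Theorems~\ref{thm:unique} and~\ref{thm:index} are proved in Sections~\ref{sec:unique} and~\ref{sec:index}.

\section{Preliminaries}\label{sec:prelim}
For a real number $a$ we write $a_+:=\max\{a,0\}$ and $a_-:=\max\{-a,0\}$. Decimal numbers are exact rationals.

\subsection{The autonomous system}
For each $b$, the singular initial value problem \eqref{equ:YMD}, \eqref{equ:origin} has a unique local solution, analytic in $(r^2,b)$; see \cite{Maison} and the general local theory in \cite{BFM}. Let $\tau:=\log r$, denote $\mathrm d/\mathrm d\tau$ by a dot, and put
\begin{equation*}
  p:=\dot w,\quad g:=\dot\phi,\quad x:=\frac{\e^{2\phi}}{r^2},\quad v:=1-w^2,\quad\nu:=1-g,\quad D:=2g-1.
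\end{equation*}
We also use
\begin{equation*}
  U:=xp^2,\quad S:=xv^2,\quad\Sigma:=S+2U,\quad c:=S-2U,\quad H:=g-c,\quad K:=g^2-c.
\end{equation*}
Then \eqref{equ:YMD} becomes
\begin{equation}\label{equ:system}
  \dot w=p,\qquad\dot p=-Dp-wv,\qquad\dot x=-2\nu x,\qquad\dot g=\Sigma-g=4U-H.
\end{equation}
The solution of \eqref{equ:system} given by \eqref{equ:origin} is the \emph{orbit} of $b$. Since $D+2\nu=1$, direct differentiation gives
\begin{equation}\label{equ:linear-identities}
  \begin{aligned}
    (xp)^{\textstyle\cdot}+xp&=-xwv,&\quad(xwp)^{\textstyle\cdot}+xwp&=U-xw^2v,\\
    \dot S+S&=DS-4xwpv,&\dot c+c&=D\Sigma,\\
    \dot H+H&=2\nu\Sigma,&\dot K+2K&=4U.
  \end{aligned}
\end{equation}
The functions $J:=g-K$ and $\Lambda:=\nu+\frac13K$ satisfy
\begin{equation}\label{equ:J-Lambda}
  \dot J+J=g^2,\qquad\dot\Lambda=\Lambda-\nu^2-\tfrac83U.
\end{equation}
Finally, the function $\Delta:=p^2-w\dot p=p^2+Dwp+w^2v$ satisfies
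\begin{equation}\label{equ:Delta}
  \dot\Delta+D\Delta=2(4U-H-w^2)wp.
\end{equation}

If $X$ is bounded as $\tau\to-\infty$ and $\dot X+kX\ge0$ for a constant $k>0$, then $X\ge0$. In this way \eqref{equ:system}--\eqref{equ:J-Lambda} show that, for $b\ne0$,
\begin{equation*}
  g>0,\qquad0<K<g.
\end{equation*}
For $b>0$ the orbit starts in the region
\begin{equation*}
  \mcD:=\{|w|<1,\ \Lambda>0\}.
\end{equation*}
There the zeros of $w$ are simple. Every critical point of $w$ is a strict local maximum of $|w|$, and we call it a \emph{turning point}. We say that the orbit moves \emph{outward} where $wp>0$ and \emph{inward} where $wp<0$.

\subsection{A priori bounds}
\begin{lemma}\label{lem:apriori}
  Let $b>0$. As long as the orbit of $b$ has not left $\mcD$, the following hold.
  \begin{enumerate}
    \item\label{it:H} $H>0$, $\Sigma\le3g$ and $S\le2g$.
    \item\label{it:J} $c\ge\frac65g^2-g$. Equivalently, $H\le2g-\frac65g^2=\frac56-\frac65(g-\frac56)^2$.
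    \item\label{it:g} $g<\frac43$.
    \item\label{it:mass} $x\ge g(g-\frac12)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{Proof of \ref{it:H}.} From $\Lambda>0$ and $K<g$ we get $g<\frac32$. The function $H=K+g(1-g)$ is positive if $g\le1$, and it exceeds $(g-1)(3-g)>0$ if $g>1$. Hence $c<g$. Since $-c\le K<g$, we have $|c|<g$. By \eqref{equ:linear-identities}, the functions $X_\pm:=g-2xwp\pm2xp$ satisfy
  \begin{equation*}
    \dot X_\pm+X_\pm=xv(1\mp w)^2\ge0.
  \end{equation*}
  Thus $g\ge2x|p|(1-|w|)\ge x|p|v=\sqrt{US}$. It follows that $\Sigma^2=c^2+8US\le9g^2$ and $S=\frac12(\Sigma+c)\le2g$.

  \emph{Proof of \ref{it:J} and \ref{it:g}.} By \ref{it:H}, $\dot g\le2g$. So $X:=J-\frac15g^2$ satisfies $\dot X+X\ge0$, and $J\ge\frac15g^2$. This is \ref{it:J}. It gives $0<\Lambda\le1-\frac23g-\frac1{15}g^2$, which implies \ref{it:g}.

  \emph{Proof of \ref{it:mass}.} The inequality is strict near $\tau=-\infty$. At a point of equality we have $g>\frac12$, and by \ref{it:J} and $S\le x$,
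  \begin{equation*}
    \dot g=2S-c-g\le\tfrac45g^2-g.
  \end{equation*}
  At such a point the derivative of $x-g(g-\frac12)$ is therefore at least
  \begin{equation*}
    g\bigl[(2g-\tfrac12)(1-\tfrac45g)-2(1-g)(g-\tfrac12)\bigr]=g\bigl(\tfrac25g^2-\tfrac35g+\tfrac12\bigr)>0.
  \end{equation*}
  So equality is never reached.
\end{proof}

\subsection{Solitons as global orbits}
The next lemma is a form of the classification in \cite{Maison}. We include a proof because it is stated in terms of the region $\mcD$.

\begin{lemma}\label{lem:global}
  The solution \eqref{equ:origin} is a soliton if and only if $b>0$, the orbit of $b$ stays in $\mcD$ for all $\tau$, and $w$ has finitely many zeros. In that case $w$ has $n\ge1$ zeros and $n-1$ turning points, and as $\tau\to\infty$,
  \begin{equation}\label{equ:infinity}
    (|w|,p,x,g)\to(1,0,0,0),\qquad\frac{wp}{1-|w|}\to1,\qquad\frac{\dot p}{p}\to-1,\qquad\frac{wp}{\Delta}\to1.
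  \end{equation}
\end{lemma}
\begin{proof}
  \emph{Step 1: necessity.} Let $(w,\phi)$ be a soliton. Then $b\neq0$, and $\phi$ is increasing and bounded by the Cauchy--Schwarz inequality. Suppose that $b<0$, or that $|w|=1$ at some $r>0$. Then $\e^{2\phi}|w'|$ is positive and increasing from there on, and the energy is infinite. If $\Lambda\le0$ at some time, then $\Lambda\le0$ afterwards by \eqref{equ:J-Lambda}; thus $g>1$, and $\phi$ is unbounded. Hence $b>0$ and the orbit stays in $\mcD$.

  Since $g$ is integrable and $|\dot g|\le2g$, we have $g\to0$. The function $E:=\frac12p^2-\frac14v^2$ therefore satisfies $\dot E=-Dp^2\ge\frac12p^2$ for large $\tau$. It is negative at turning points. From the first such large zero on, each passage from a zero to a turning point increases it by at least a fixed positive amount. So there are finitely many zeros.

  \emph{Step 2: sufficiency.} If the orbit stays in $\mcD$ and has finitely many zeros, then $w$ is eventually monotone and has a limit $w_\infty$. Since $D$ is bounded, $p\to0$ and $w_\infty\in\{0,\pm1\}$. Suppose $w_\infty=0$. Then $x$ is bounded because $S$ is, so $U\to0$, $K\to0$ and $\limsup g\le1$. Hence $\Delta\ge\frac14(w^2+p^2)$ for large $\tau$. The polar angle of $(p,w)$ then increases at a rate of at least $\frac14$, which produces infinitely many zeros. Thus $|w_\infty|=1$, and the statement on zeros and turning points follows.

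  For large $\tau$ the orbit moves outward, and $(\e^\tau x|p|)^{\textstyle\cdot}=-\e^\tau x|w|v$. So $\e^\tau x|p|$ is bounded and $\e^\tau xv$ is integrable at $+\infty$. Consequently $(\e^\tau g)^{\textstyle\cdot}=\e^\tau\Sigma$ is integrable. This gives $g=O(\e^{-\tau})$, $x=O(\e^{-2\tau})$ and finite energy. Finally, $k:=|p|/(1-|w|)$ stays in $(0,\infty)$ and satisfies $\dot k=k^2+k-2+o(1+k)$. Hence $k\to1$, and the remaining limits follow.
\end{proof}

\section{The invariant cone}\label{sec:cone}
In this section and the next one we work along a fixed soliton. We introduce the weight, reduce the linearized equations to a planar system, and show that the derivative with respect to $b$ stays in a quadrant of the plane.

\subsection{The weight}
Define the locally Lipschitz function
\begin{equation}\label{equ:alpha}
  \alpha:=\min\{S,\ c_++4(xwpv)_-\},
\end{equation}
which satisfies $0\le\alpha\le S$, and put
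\begin{equation*}
  G:=H+\nu\alpha,\qquad\mcM:=2\Sigma+\dot\alpha+\alpha-\alpha^2.
\end{equation*}

\begin{lemma}\label{lem:G}
  We have $H+\nu S>0$ and $G>0$ for all $\tau$.
\end{lemma}
\begin{proof}
  Let $G_1:=H+\nu S$. By \eqref{equ:system} and \eqref{equ:linear-identities},
  \begin{equation*}
    \dot G_1=\nu\bigl[4U-4xwpv+S(1+2g-S)\bigr]+(S-1)G_1-4SU.
  \end{equation*}
  Since $4|xwpv|\le4U+w^2S$ and $S\le2g$, the bracket is nonnegative. Wherever $G_1\le0$ we have $\nu<0$, and hence $\dot G_1\le(S-1)G_1$. So once $G_1$ is nonpositive it stays so. This is impossible, because $\nu\to1$ at infinity. The function $G$ is a convex combination of $H$ and $G_1$.
\end{proof}

\subsection{Reduction of the linearized equations}
For a Jacobi field $(\xi,\chi)$ let $\pi:=\dot\xi$ and $\Theta:=\dot\chi-4xp\xi$. The linearized equations read
\begin{equation}\label{equ:jacobi}
  \begin{aligned}
    \dot\xi&=\pi,&\quad\dot\pi&=-D\pi-(1-3w^2+8U)\xi-2p\Theta,\\
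    \dot\chi&=\Theta+4xp\xi,&\dot\Theta&=-\Theta+2\Sigma\chi.
  \end{aligned}
\end{equation}
The scaling field is $(\xi,\pi,\chi,\Theta)=(p,\dot p,-\nu,-H)$. The first Wronskian is $A:=p\pi-\dot p\xi$. It satisfies
\begin{equation}\label{equ:A-raw}
  \dot A=-DA-2p^2\Theta-2Hp\xi.
\end{equation}
A computation with \eqref{equ:jacobi} and \eqref{equ:A-raw} shows that $\e^\tau(\nu\Theta-H\chi-2xA)$ is constant. For a regular Jacobi field this quantity tends to zero as $\tau\to-\infty$, so that
\begin{equation}\label{equ:wronskian}
  2xA=\nu\Theta-H\chi.
\end{equation}

From now on $(\xi,\chi):=(\partial_bw,\partial_b\phi)$. We subtract from this field a multiple of the scaling field that depends on $\tau$:
\begin{equation*}
  y:=-\frac{\Theta+\alpha\chi}{G},\qquad
  (\hat\xi,\hat\pi,\hat\chi,\hat\Theta):=(\xi,\pi,\chi,\Theta)-y\,(p,\dot p,-\nu,-H).
\end{equation*}
The function $y$ is chosen so that $\hat\Theta+\alpha\hat\chi=0$. The second Wronskian is $W:=w\hat\pi-p\hat\xi$.

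\begin{lemma}\label{lem:planar}
  We have
  \begin{equation}\label{equ:hats}
    \hat\chi=-\frac{2x}{G}A,\qquad\Delta\hat\xi=wA-pW.
  \end{equation}
  Where $\Delta>0$, put $s:=wp/\Delta$. Then, almost everywhere on that set,
  \begin{equation}\label{equ:planar}
    \begin{aligned}
      \dot A&=-\Bigl(D+\frac{4\alpha U}{G}+2Hs\Bigr)A+\frac{2Hp^2}{\Delta}\,W,\\
      \dot W&=2x\Delta\,\mcR\,A-\Bigl(D-\frac{4\alpha U}{G}+(2w^2-8U)s\Bigr)W,
    \end{aligned}
  \end{equation}
  where
  \begin{equation*}
    \mcR:=\frac{\mcM}{G^2}-\frac{4\alpha s}{G}+\frac{w^4}{x\Delta^2}-4s^2.
  \end{equation*}
\end{lemma}
\begin{proof}
  The quantities $A$, $\nu\Theta-H\chi$ and $p\Theta+H\xi$ vanish on the scaling field, so they may be evaluated on the hatted variables. Thus \eqref{equ:wronskian} gives $2xA=-G\hat\chi$, and $A=p\hat\pi-\dot p\hat\xi$ gives the second identity in \eqref{equ:hats}. Inserting $\hat\Theta=2x\alpha A/G$ and \eqref{equ:hats} into \eqref{equ:A-raw} yields the first equation of \eqref{equ:planar}.

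  By \eqref{equ:jacobi}, every Jacobi field satisfies
  \begin{equation*}
    (\Theta+\alpha\chi)^{\textstyle\cdot}=(\alpha-1)\Theta+(2\Sigma+\dot\alpha)\chi+4\alpha xp\xi.
  \end{equation*}
  The left-hand side equals $-(Gy)^{\textstyle\cdot}$ for our field and $-\dot G$ for the scaling field. Subtracting $y$ times the second identity from the first, we obtain
  \begin{equation*}
    G\dot y=-\mcM\hat\chi-4\alpha xp\hat\xi=\frac{2x\mcM}{G}A-4\alpha xp\hat\xi.
  \end{equation*}
  The equations for $\hat\xi$ and $\hat\pi$ are those in the first line of \eqref{equ:jacobi}, with the additional terms $-\dot yp$ and $-\dot y\dot p$. Therefore
  \begin{equation*}
    \dot W=-DW+(2w^2-8U)w\hat\xi-2wp\hat\Theta+\Delta\dot y.
  \end{equation*}
  Substituting the expressions for $\dot y$, $\hat\Theta$ and $\hat\xi$ gives the second equation of \eqref{equ:planar}.
\end{proof}

\subsection{Invariance of the negative quadrant}
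The following proposition is proved in Section~\ref{sec:pointwise}.

\begin{proposition}\label{prop:pointwise}
  If $w^2\le4U$, then $\Delta>0$. Moreover, $\mcR\ge0$ almost everywhere on $\{\Delta>0\}$.
\end{proposition}

\begin{proposition}\label{prop:cone}
  We have $\Delta>0$, $A<0$ and $W<0$ for all $\tau$, and $A\to-\infty$ as $\tau\to\infty$.
\end{proposition}
\begin{proof}
  \emph{Step 1: positivity of $\Delta$.} The function $\Delta$ is positive at zeros and at turning points. By \eqref{equ:origin} and \eqref{equ:infinity}, it is also positive for large $|\tau|$. Where $\Delta\le0$, Proposition~\ref{prop:pointwise} gives $w^2>4U$, so the right-hand side of \eqref{equ:Delta} has the sign of $-wp$. Hence $\Delta$ cannot reach zero from above during an inward motion. If it reached zero during an outward motion, it would stay negative until that motion ends, or forever. Both are impossible.

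  \emph{Step 2: the origin.} As $r\to0$, \eqref{equ:origin} gives
  \begin{equation*}
    \xi=-r^2+O(r^4),\quad\chi=O(r^2),\quad\Theta=O(r^4),\quad A=O(r^6),\quad H=8b^2r^2+O(r^4).
  \end{equation*}
  Since $G\ge H$ and $\alpha=O(r^2)$ there, $y=O(r^2)$. Therefore $W=-2r^2+O(r^4)$ is negative for small $r$. The coefficient $a$ of $A$ in the first equation of \eqref{equ:planar} tends to $1$. So $A\exp(-\int_0^\tau a)$ tends to zero at $-\infty$ and is strictly decreasing near $-\infty$. Hence $A<0$ for small $r$.

  \emph{Step 3: propagation.} The off-diagonal coefficients in \eqref{equ:planar} are nonnegative. As long as $A$ and $W$ are negative, each of them is nonincreasing after multiplication by its integrating factor. So neither can vanish. As $\tau\to\infty$ we have $G\ge\nu\alpha$, and \eqref{equ:infinity} gives $a\to1$. Since $\dot A\le aA$, it follows that $A\to-\infty$.
\end{proof}

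\section{The pointwise inequality}\label{sec:pointwise}
This section proves Proposition~\ref{prop:pointwise}. The argument uses only Lemmas~\ref{lem:apriori} and~\ref{lem:G} and the formulas for $\mcM$ listed below. Section~\ref{subsec:reformulation} rewrites the claim, Section~\ref{subsec:outward} treats outward motion, and Sections~\ref{subsec:transition} and~\ref{subsec:saturated} treat inward motion.

\subsection{Reformulation}\label{subsec:reformulation}
Zeros and turning points are isolated and $\Delta>0$ there, so we may assume $wp\ne0$. Upper signs refer to outward motion and lower signs to inward motion. Put
\begin{equation*}
  z:=\frac{|w|v}{|p|},\quad t:=\frac{w^2}{U}=\frac{z^2}{S},\quad M:=\frac US,\quad q:=\frac cS=1-2M,\quad\theta:=zM,\quad h:=z+\frac vz.
\end{equation*}
Then $w^2=z^2M=\frac12(z^2-ct)$ and $|xwpv|=zU=\theta S$. Further, put
\begin{equation*}
  \Omega:=\frac{\Delta}{|wp|}=h\pm D,\qquad P:=z\Omega=1\pm Dz+\frac{z^2}2+\frac{ct}2,\qquad m:=\frac{\mcM}{S},\qquad X:=\frac PG.
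\end{equation*}
We have to show that $P>0$ if $t\le4$, and that $P>0$ implies
\begin{equation}\label{equ:goal}
  \frac{mX^2}{t}\mp\frac{4\alpha\Omega}{G}+t\ge4.
\end{equation}
Indeed, \eqref{equ:goal} is the inequality $\mcR/s^2\ge0$.

During inward motion, \eqref{equ:linear-identities} gives
\begin{equation*}
  (zU)^{\textstyle\cdot}+zU=U(z^2-1+3w^2).
\end{equation*}
Hence $\alpha$ and $m$ are given almost everywhere by the following table.
\begin{equation*}
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{l|l|l|l}
    \text{case}&\text{range}&\alpha&m\\\hline
    (\mathrm O_-)&\text{outward},\ c\le0&0&2+4M\\
    (\mathrm O_+)&\text{outward},\ c\ge0&c&(1+2g)(1+2M)-qc\\
    (\mathrm T_-)&\text{inward},\ c\le0,\ \theta\le\frac14&4zU&2+4w^2+(12-16S)\theta^2\\
    (\mathrm T_+)&\text{inward},\ c\ge0,\ z\le\frac12&c+4zU&1+2g+(4g-2)M+4w^2+12\theta^2-\alpha^2/S\\
    (\mathrm S)&\text{inward, otherwise}&S&1+2g+4(1+z)M-S
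  \end{array}
\end{equation*}
By Lemma~\ref{lem:apriori}\ref{it:J}, $H\le\frac56$. If $c\le0$, we write $c=-2\beta$, and the same bound gives
\begin{equation}\label{equ:beta}
  g\le\tfrac56,\qquad4\beta\le2g-\tfrac{12}5g^2\le\tfrac5{12},\qquad1-\tfrac12D^2-4\beta\ge\tfrac12+\tfrac25g^2.
\end{equation}
Since $S\le2g$, we have $m\ge0$ in all five cases. In particular, we have
\begin{equation}\label{equ:m-T}
  m\ge2-S\ \text{ in case }(\mathrm T_-),\qquad m\ge\min\{4g,1+2g\}-S\ \text{ in case }(\mathrm T_+).
\end{equation}
So, except in case $(\mathrm O_+)$, inequality \eqref{equ:goal} is trivial when $t\ge4$ and $P>0$. Outside that case we assume $t\le4$.

We shall use the inequality
\begin{equation}\label{equ:square}
  (a-\beta t)^2\ge\tfrac14a(a-4\beta)\,t(4-t),
\end{equation}
whose two sides differ by $(a-\frac12at+\beta t)^2$. For inward motion we have $\Omega-\nu=h-g$. By the inequality between the arithmetic and geometric means, \eqref{equ:goal} then follows from
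\begin{equation}\label{equ:linear-goal}
  \tfrac12\sqrt m\,P+\alpha\Omega\ge G,\qquad\text{that is,}\qquad\tfrac12\sqrt m\,P+\alpha(h-g)\ge H.
\end{equation}
Since $G>0$, \eqref{equ:linear-goal} also implies $P>0$.

\subsection{Outward motion}\label{subsec:outward}
\begin{lemma}\label{lem:outward}
  In cases $(\mathrm O_\pm)$ we have $P>0$ and \eqref{equ:goal}.
\end{lemma}
\begin{proof}
  \emph{Case $(\mathrm O_-)$.} Here $m\ge4$, $G=H$ and $P\ge a-\beta t$, where $a:=1-\frac12(D_-)^2$. By \eqref{equ:beta}, $a-4\beta\ge\frac12$, so $P>0$. By \eqref{equ:square}, it suffices to prove $a(a-4\beta)\ge H^2$.

  If $g\le\frac12$, then $H\le0.7$ and
  \begin{equation*}
    2H^2\le1.4\,(2g-1.2g^2)\le\tfrac12+2g-2g^2=a,
  \end{equation*}
  which is enough. If $\frac12\le g\le\frac56$, then $a=1$ and $4\beta=2(H-g)$, so the claim is $(1+H)^2\le2+2g$. The tangent to the parabola in Lemma~\ref{lem:apriori}\ref{it:J} at $g=0.6$ gives $H\le0.432+0.56g$. The function $(1.432+0.56g)^2-2-2g$ is convex, and it is negative at $\frac12$ and at $\frac56$.

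  \emph{Case $(\mathrm O_+)$.} Here $0\le q\le1$, $G=g(1-c)$ with $c<1$, and
  \begin{equation*}
    m\ge m_0:=1+2g-c\ge1,\qquad P=1+Dz+\tfrac12(1+q)z^2\ge\tfrac12.
  \end{equation*}
  After multiplication by $t$, inequality \eqref{equ:goal} follows from
  \begin{equation}\label{equ:outward-X}
    m_0X^2-4qzX\ge t(4-t).
  \end{equation}
  The left-hand side is at least $4$ if $X\ge2m_0^{-1/2}+2zm_0^{-1}+qz^2m_0^{-3/2}$. Since $G/m_0\le g/(1+2g)<\frac12$, this holds whenever
  \begin{equation}\label{equ:outward-quadratic}
    1+Dz+\frac{z^2}2\ge\frac{2G}{\sqrt{m_0}}+\frac{2G}{m_0}z.
  \end{equation}

  Let $g\le\frac45$ and $d:=2g/\sqrt{1+2g}<1$. Then $2G/\sqrt{m_0}\le d$ and $2G/m_0-D\le1-d^2$. So \eqref{equ:outward-quadratic} follows from $2(1-d)\ge(1-d^2)^2$, which is true for $0\le d\le1$.

  Let $g\ge\frac45$. From $c\ge(g-\frac56)_+$ we get $G\le0.841$ and $G/m_0\le\frac5{16}$. Hence
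  \begin{equation*}
    2G/\sqrt{m_0}\le1.026,\qquad2G/m_0-D\le0.025,
  \end{equation*}
  and \eqref{equ:outward-quadratic} holds for $z\ge\frac13$. If $z\le\frac13$, then $w^2\le\frac1{18}$, and Lemma~\ref{lem:apriori}\ref{it:mass} gives $S\ge0.24\,(\frac{17}{18})^2>0.214$. Thus $t<0.52$, and the right-hand side of \eqref{equ:outward-X} is below $2.08$. Since $P\ge1$, the left-hand side is at least $(3.2-\frac43)/0.841>2.2$.
\end{proof}

\subsection{Inward motion close to a zero}\label{subsec:transition}
\begin{lemma}\label{lem:transition}
  In cases $(\mathrm T_\pm)$ inequality \eqref{equ:linear-goal} holds.
\end{lemma}
\begin{proof}
  In both cases $z\le\frac12$ and $\theta\le\frac14$. Hence $w^2\le\frac z4\le\frac18$. Together with Lemma~\ref{lem:apriori}\ref{it:mass}, this gives
  \begin{equation}\label{equ:transition-facts}
    zh\ge1-\tfrac14z+z^2,\qquad S\ge\tfrac{49}{64}\,g(g-\tfrac12),\qquad\alpha\ge2z(S+c_-).
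  \end{equation}

  \emph{The range $g\le\frac56$.} Minimizing in $z$ gives
  \begin{equation*}
    P\ge1-\bigl((g-\tfrac38)_+\bigr)^2\ge0.789,\qquad2z(h-g)\ge1.41.
  \end{equation*}
  Since $H\le g+c_-$, it suffices to show
  \begin{equation}\label{equ:transition-goal}
    \tfrac12\sqrt m\,P+1.41\,S\ge g.
  \end{equation}
  We may assume $S\le0.71g<\frac34$. Then $m\ge2$ in case $(\mathrm T_-)$.

  If $g\le\frac12$, then $m\ge3g$ by \eqref{equ:m-T}, and $P\ge\frac{63}{64}$; this gives \eqref{equ:transition-goal}. If $g\ge\frac12$ and $m<2$, then \eqref{equ:m-T} gives $m\ge1.64$ and $S>2g-1$. So the left-hand side of \eqref{equ:transition-goal} exceeds $\frac12+1.41(2g-1)\ge g$. If $g\ge\frac12$ and $m\ge2$, then by \eqref{equ:transition-facts} the difference of the two sides is at least
  \begin{equation*}
    0.707\bigl(1-(g-\tfrac38)^2\bigr)+1.079\,g(g-\tfrac12)-g\ge0.607-1.01g+0.372g^2.
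  \end{equation*}
  The last polynomial decreases on $[\frac12,\frac56]$ and exceeds $0.02$ at $\frac56$.

  \emph{The range $g\ge\frac56$.} Now $c\ge0$, so $zh\ge1+\frac12z^2$. Since $z\le\frac12$, we obtain
  \begin{equation*}
    P\ge\tfrac{13}8-g>0,\qquad\alpha(h-g)\ge S(\tfrac94-g).
  \end{equation*}
  If $m<2$, then $S>2g-1$, and $(2g-1)(\frac94-g)>\frac56\ge H$ on $[\frac56,\frac43]$. If $m\ge2$, we use $g(\frac94-g)\ge1.18$ and \eqref{equ:transition-facts} to get
  \begin{equation*}
    \tfrac12\sqrt m\,P+\alpha(h-g)\ge0.707(\tfrac{13}8-g)+0.903(g-\tfrac12)\ge0.697+0.196g>\tfrac56.\qedhere
  \end{equation*}
\end{proof}

\subsection{The remaining inward motion}\label{subsec:saturated}
In case $(\mathrm S)$ we have $\alpha=S$, and $z\ge\frac12$ if $c\ge0$. With
\begin{equation*}
  u:=1-gz+\tfrac12z^2\ge1-\tfrac12g^2,
\end{equation*}
we have the identity
\begin{equation}\label{equ:S-identity}
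  S\Omega-G=\frac{Su}{z}+\frac{cz}{2}-H.
\end{equation}

\begin{lemma}\label{lem:small-g}
  In case $(\mathrm S)$ with $g\le1$ we have $P>0$ and \eqref{equ:goal}.
\end{lemma}
\begin{proof}
  \emph{Step 1: two reductions.} Suppose $S\ge2z$. If $c\ge0$, the right-hand side of \eqref{equ:S-identity} is at least $1-H>0$. If $c\le0$, then $z\le g\le\frac56$, and by \eqref{equ:beta} it is at least $1.2-H>0$. In both cases \eqref{equ:linear-goal} holds. So we may assume $S\le2z$.

  By \eqref{equ:beta} and $t\le4$, we have $zh\ge\frac7{12}+\frac12z^2$, and hence $h>1$. Thus $\Omega=h-1+2\nu>0$. Since $G=H+\nu S\ge H$,
  \begin{equation*}
    4SG\Omega-4SH(h-1)\ge8\nu SG\ge(4-t)(G^2-H^2).
  \end{equation*}
  Multiplying \eqref{equ:goal} by $tG^2$, we see that it follows from
  \begin{equation}\label{equ:H-goal}
    mP^2+4zHP_1\ge t(4-t)H^2,\qquad P_1:=z(h-1)>0.
  \end{equation}

  \emph{Step 2: the case $c\le0$.} Here $M\ge\frac12$, so $m\ge3+2g$. Also $P\ge a-\beta t$, where $a:=1-\frac12(D_+)^2>4\beta$. By \eqref{equ:square} it suffices to prove
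  \begin{equation}\label{equ:one-variable}
    (3+2g)\,a(a-4\beta)\ge4H^2.
  \end{equation}
  If $g\le\frac12$, the left-hand side is at least $\frac7{12}(3+2g)$. Moreover $H\le0.3+0.8g\le0.7$, so $4H^2\le0.84+2.24g$, which is smaller. If $g=\frac56-\delta$ with $0\le\delta\le\frac13$, then by \eqref{equ:beta} the difference of the two sides of \eqref{equ:one-variable} is at least
  \begin{align*}
    &\bigl(\tfrac{14}3-2\delta\bigr)\bigl(\tfrac79+\tfrac43\delta-2\delta^2\bigr)\bigl(\tfrac79-\tfrac23\delta+\tfrac25\delta^2\bigr)-4\bigl(\tfrac56-\tfrac65\delta^2\bigr)^2\\
    &\qquad\ge0.04+\delta(1.2-3\delta)+\delta^3(12-14\delta)>0.
  \end{align*}

  \emph{Step 3: the case $c\ge0$.} Here $z\ge\frac12$ and $0\le M\le\frac12$, and
  \begin{equation*}
    m=1+g+H+M(4+4z-2S)\ge1+g+H+4M,\qquad P_1=1-z+(1-M)z^2.
  \end{equation*}
  If $g\le\frac12$, then $P\ge1$, $m\ge1$ and $H\le\frac12$, so \eqref{equ:H-goal} holds. Let $0\le\nu\le\frac12$. It suffices to prove
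  \begin{equation*}
    (1+g+H+4M)P^2+4zHP_1\ge4H^2.
  \end{equation*}
  After division by $H^2$ the left-hand side is decreasing in $H$. We may therefore replace $H$ by its upper bound $0.8+0.4\nu$, the tangent to the parabola at $g=1$. We use $P=P_1+2\nu z\ge P_1+\nu$ and $P^2\ge1.2P-0.36$. The difference of the two sides is then at least $I_0+\nu I_1$, where
  \begin{align*}
    I_0&:=(2.8+4M)(1.2P_1-0.36)+3.2zP_1-2.56,\\
    I_1&:=1.016+4.8M+(1.6z-0.72)P_1-1.36\nu>0.
  \end{align*}
  The function $I_0$ is concave in $M$. At $M=0$ we have $P_1\ge\frac34$, so $I_0\ge0.152$. At $M=\frac12$, with $\zeta:=1-z\le\frac12$,
  \begin{equation*}
    I_0=0.192-1.6\zeta+4.48\zeta^2-1.6\zeta^3\ge0.192-1.6\zeta+3.68\zeta^2>0.\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}\label{lem:large-g}
  In case $(\mathrm S)$ with $g\ge1$ inequality \eqref{equ:linear-goal} holds.
\end{lemma}
\begin{proof}
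  Let $c_*:=\frac65g^2-g$, so that $0<c_*\le c$ and $z\ge\frac12$. We keep $g$, $z$ and $q$ fixed, and hence also $P$ and $\Omega$, and we compare with the smaller value $S_*:=c_*/q$ of $S$. Put $G_*:=g-(q-\nu)S_*$. Since $\nu\le0$, we have $G_*\ge G>0$.

  \emph{Step 1: the inequality $\frac56P+S_*\Omega\ge G_*$.} By \eqref{equ:S-identity}, applied with $S_*$ and $c_*$,
  \begin{equation*}
    \tfrac56P+S_*\Omega-G_*=\tfrac65(g-\tfrac56)^2+\tfrac5{12}z^2-kz+\tfrac5{12}qz^2+\frac{S_*u}{z},\qquad k:=\tfrac{13}6g-\tfrac35g^2-\tfrac56.
  \end{equation*}
  On $[1,\frac43]$ we have $k<1$. The function $c_*(1-\frac12g^2)$ is log-concave there, so it is at least its smaller endpoint value $\frac4{45}$. Hence the last two terms have sum at least $(\frac53c_*uz)^{1/2}\ge0.38\sqrt z$.

  Let $\varphi(z):=\frac5{12}z^2+0.38\sqrt z$. The inequality between the arithmetic and geometric means gives $\varphi\ge0.74z$. For $z\ge\frac12$ the function $\varphi$ is convex, and its tangent at $z=1$ gives $\varphi\ge1.02z-0.23$. A convex combination of these two bounds yields
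  \begin{equation*}
    \varphi(z)\ge kz-\tfrac56(k-0.74)_+.
  \end{equation*}
  It remains to note that
  \begin{equation*}
    \tfrac65(g-\tfrac56)^2-\tfrac56(k-0.74)=\tfrac{17}{10}g^2-\tfrac{137}{36}g+\tfrac{193}{90}
  \end{equation*}
  has negative discriminant. This proves Step~1, and in particular $\Omega>0$.

  \emph{Step 2: return to $S$.} Since $S_*\le S\le\frac83\le2+2z$,
  \begin{equation*}
    m+S-S_*=1+2g-c_*+2M(2+2z-S_*)\ge2.8>\tfrac{25}9.
  \end{equation*}
  Hence $\sqrt m\ge\frac53-\frac35(S-S_*)$. Also $z^2=tS\le\frac{32}3$, so $0.3z<1$. Therefore
  \begin{equation*}
    \tfrac12\sqrt m\,P+S\Omega\ge\tfrac56P+S_*\Omega+(S-S_*)(1-0.3z)\Omega\ge G_*\ge G.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
  Lemmas~\ref{lem:outward}--\ref{lem:large-g} cover all five cases of the table.
\end{proof}

\section{Uniqueness}\label{sec:unique}
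This section proves Theorem~\ref{thm:unique}. We divide the shooting parameters according to the way in which the orbit leaves $\mcD$, as in \cite{BFM,Maison}. The new information is that every soliton parameter is crossed in the same direction.

\subsection{Orbits that leave the region}
By Lemma~\ref{lem:apriori} and \eqref{equ:system}, an orbit cannot blow up at a finite time while it stays in $\mcD$. Let $\mcO_n$ be the set of $b>0$ whose orbit first leaves $\mcD$ through $|w|=1$, after exactly $n$ zeros. Let $\mcC$ be the set of $b>0$ whose orbit first leaves $\mcD$ through $\Lambda=0$.

At an exit through $|w|=1$ we have $p\ne0$ and $c<0$. Hence $g<\frac56$ and $\Lambda>0$ there. At an exit through $\Lambda=0$ we have $\nu<0$, so $\dot\Lambda<0$ by \eqref{equ:J-Lambda}. The sets $\mcO_n$ and $\mcC$ are therefore open and pairwise disjoint. The set $\mcO_0$ is empty, since $|w|$ decreases until the first zero.

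On the invariant plane $\{x=g=0\}$, system \eqref{equ:system} reduces to $\ddot w=\dot w-wv$, and $E=\frac12p^2-\frac14v^2$ increases. The equilibrium $(w,p,x,g)=(1,0,0,0)$ is hyperbolic, with eigenvalues $2,-1,-1,-2$ and unstable eigenvector $(1,2,0,0)$. Its unstable manifold lies in this plane, and $E>0$ on both of its branches. One branch lies in $\{w>1\}$. On the other one, which we call the \emph{descending branch}, $w$ decreases from $1$ and crosses $0$ and $-1$ transversally. We have $\Lambda=1$ on both branches.

\begin{lemma}\label{lem:ends}
  All small $b>0$ belong to $\mcO_1$, and all large $b$ belong to $\mcC$.
\end{lemma}
\begin{proof}
  \emph{Small $b$.} In the variable $\rho=\sqrt b\,r$, the right-hand side of the second equation in \eqref{equ:YMD} acquires the factor $b$. As $b\to0$, the solution converges on bounded sets of $\rho$ to the descending branch, and $\Lambda\to1$ uniformly there. Hence $b\in\mcO_1$.

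  \emph{Large $b$.} Put $\rho=br$ and $w=1-f/b$. As $b\to\infty$, the pair $(f,\phi)$ converges locally to the regular solution of
  \begin{equation*}
    (\e^{2\phi}f')'=2\e^{2\phi}\frac{f}{\rho^2},\qquad(\rho^2\phi')'=\e^{2\phi}\Bigl(2f'^2+\frac{4f^2}{\rho^2}\Bigr),\qquad f=\rho^2+O(\rho^4).
  \end{equation*}
  This system has the first integral $\rho^2\phi'=2\e^{2\phi}ff'$, that is, $g=\sqrt{US}$. Hence $\dot g\ge(2\sqrt2-1)g$. The solution continues as long as $g$ is bounded, so $g$ reaches $\frac32$. For large $b$, the function $g$ therefore exceeds $\frac43$ before the first zero of $w$. Lemma~\ref{lem:apriori}\ref{it:g} gives $b\in\mcC$.
\end{proof}

\subsection{The direction of crossing}
\begin{lemma}\label{lem:crossing}
  Let $b_*$ be the parameter of a soliton with $n$ nodes. There is $\varepsilon>0$ such that
  \begin{equation*}
    (b_*-\varepsilon,b_*)\subset\mcO_n,\qquad(b_*,b_*+\varepsilon)\subset\mcO_{n+1}.
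  \end{equation*}
  Moreover, as $\tau\to\infty$, we have $w\xi\to-\infty$ and $\chi=o(|\xi|)$.
\end{lemma}
\begin{proof}
  By the symmetry $w\mapsto-w$ we may suppose that $w\to1$. The orbit then lies in the stable manifold of $(1,0,0,0)$. Let $V:=\partial_b(w,p,x,g)$. If $V$ were tangent to the stable manifold, it would tend to zero, and so would $A$. This contradicts Proposition~\ref{prop:cone}. Hence $V$ is transversal to the stable manifold, it grows exponentially, and its direction converges to that of $\pm(1,2,0,0)$. In particular $\dot\chi=o(|\xi|)$ and $\dot\xi/\xi\to2$, so $\chi=o(|\xi|)$. By \eqref{equ:infinity},
  \begin{equation*}
    A=(3+o(1))\,p\xi.
  \end{equation*}
  Since $A<0$ and $p>0$, we get $\xi\to-\infty$.

  We now apply the inclination lemma \cite{PdM}. For $b$ close to $b_*$, the orbit has $n$ zeros in $\mcD$, enters a small neighbourhood of the equilibrium, and then follows one branch of the unstable manifold. Because $\xi<0$, this is the branch in $\{w>1\}$ if $b<b_*$, and the descending branch if $b>b_*$. In the first case $b\in\mcO_n$. In the second case the orbit cannot have reached $w=1$ on the way, since $w$ would then increase forever. It has one more zero and leaves through $w=-1$, so $b\in\mcO_{n+1}$.
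\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}
\begin{proof}[Proof of Theorem~\ref{thm:unique}]
  Let $B_n$ be the set of parameters of solitons with $n\ge1$ nodes, and put $B_0:=\{0\}$. By Lemma~\ref{lem:global}, every soliton has its parameter in some $B_n$ with $n\ge1$.

  Let $I$ be a connected component of $\mcO_n$. It is a bounded open interval by Lemma~\ref{lem:ends}. A positive endpoint of $I$ belongs to none of the open sets $\mcO_j$ and $\mcC$, so its orbit stays in $\mcD$. This orbit has at most $n$ zeros, since simple zeros persist under perturbation. By Lemma~\ref{lem:global}, the endpoint is the parameter of a soliton. Lemmas~\ref{lem:ends} and~\ref{lem:crossing} now show that the left endpoint of $I$ lies in $B_{n-1}$ and the right endpoint in $B_n$.

  Conversely, by the same two lemmas, each point of $B_{n-1}$ is the left endpoint of exactly one component of $\mcO_n$, and each point of $B_n$ is the right endpoint of exactly one. So $B_{n-1}$ and $B_n$ have the same cardinality. By induction, $B_n$ consists of a single point $b_n$, and $\mcO_n=(b_{n-1},b_n)$. The sequence is bounded by Lemma~\ref{lem:ends}.
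\end{proof}

\section{The Morse index}\label{sec:index}
This section proves Theorem~\ref{thm:index}. We express the index as a number of conjugate points, and we count these points with the help of Proposition~\ref{prop:cone}.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
  \emph{Step 1: nondegeneracy.} A regular Jacobi field is determined by $\xi''(0)$ and $\chi(0)$. The regular Jacobi fields are therefore spanned by $(\partial_bw,\partial_b\phi)$ and the scaling field $(p,-\nu)$. The first component of the former is unbounded by Lemma~\ref{lem:crossing}, whereas $p$ is bounded. This proves the second assertion.

  \emph{Step 2: conjugate points.} Consider $\mcQ$ on $(0,R)$ with Dirichlet conditions at $R$. Its eigenvalues are continuous and strictly decreasing in $R$, and they are positive for small $R$. So, as in the Morse index theorem \cite{Smale}, the index equals the number of radii at which a nonzero regular Jacobi field vanishes, counted with multiplicity. With $(\xi,\chi)=(\partial_bw,\partial_b\phi)$, these radii are the zeros of
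  \begin{equation*}
    \Xi:=\nu\xi+p\chi=\nu\hat\xi+p\hat\chi.
  \end{equation*}
  Each has multiplicity one, because $\xi=p=0$ would give $A=0$. For the same reason, a turning point is a zero of $\Xi$ exactly when $\nu=0$ there. Where $p\ne0$, \eqref{equ:hats} gives
  \begin{equation}\label{equ:F}
    F:=\frac{\Xi}{pA}=\frac{\nu}{\Delta}\Bigl(\frac wp-\frac WA\Bigr)-\frac{2x}{G}.
  \end{equation}

  \emph{Step 3: the direction of the zeros of $F$.} At a zero of $F$, subtract from $(\xi,\chi)$ a constant multiple of the scaling field so that $\xi=\chi=0$ at that point. This changes neither $\Xi$ nor $A$. Then $A=p\pi$, and $2xA=\nu\dot\chi$ by \eqref{equ:wronskian}. Hence $\nu\ne0$ and
  \begin{equation*}
    \dot F=\frac{\nu\pi+p\dot\chi}{pA}=\frac{\nu}{p^2}+\frac{2x}{\nu},
  \end{equation*}
  which has the sign of $\nu$.

  \emph{Step 4: the count.} The function $\nu$ is analytic and tends to $1$ at both ends of the line. The turning points and the zeros of $\nu$ therefore cut the line into finitely many open intervals. By Step~3, $F$ has at most one zero in each of them, and it has one exactly when its signs near the two ends differ. These signs are as follows.
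  \begin{enumerate}
    \item Near $-\infty$ we have $\Xi=-r^2+O(r^4)$ and $pA>0$, so $F<0$. Near $+\infty$, Lemma~\ref{lem:crossing} gives $\Xi/\xi\to1$ and $\xi/p<0$, so $F>0$.
    \item At a zero of $\nu$ with $p\ne0$, we have $F=-2x/G<0$.
    \item At a turning point with $\nu=0$, we have $\dot\nu=H$ and $\dot p=-wv$. By \eqref{equ:F}, $F$ has the negative limit $-H/(wv)^2-2x/G$ from both sides.
    \item Near a turning point with $\nu\ne0$, $F$ is asymptotic to $\nu/(wpv)$. If $\nu>0$, it is positive on the left and negative on the right. If $\nu<0$, it is negative on the left and positive on the right.
  \end{enumerate}
  Thus $F$ can be positive near the right end of an interval only if $\nu>0$ on that interval, and near the left end only if $\nu<0$. No interval has two positive ends, so the number of zeros of $F$ equals the number of positive ends. There is one positive end for each turning point with $\nu\ne0$, and one at $+\infty$. Adding the turning points with $\nu=0$, we find that $\Xi$ has $(n-1)+1=n$ zeros.
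\end{proof}

\end{document}
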